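\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\oP}{o_{\mathbf P}}
\newcommand{\OP}{O_{\mathbf P}}
\newcommand{\As}{\textup{(A1*)}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{assumption}{Assumption A}

\begin{document}

\title[Exact conditions in complex sampling designs]{Complex Sampling Designs: Necessary and Sufficient Conditions for Uniform Limit Theorems}
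\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the sampling designs under which the Horvitz--Thompson empirical process obeys the uniform central limit theorem over every Donsker class. The characterization assumes nothing about the inclusion probabilities or the dependence in the sample. We also give an explicit criterion, under a bound on joint inclusion probabilities that is automatic when the first-order ones stay away from zero but lets the sampling fraction vanish at any rate. Under this bound, the process satisfies the maximal inequalities of an i.i.d.\ sample if and only if it satisfies Bernstein's inequality for single functions, in both cases outside an event of small probability. The criterion applies to negatively dependent designs. For weights independent of the data, we identify the exact condition as a Lorentz norm bound. These results replace a theorem of Han and Wellner, and contain the limit theorems in Popov's recent correction of it.
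\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}
For independent observations, empirical process theory reduces the analysis of many estimators to the complexity of a class of functions \cite{vdVW96}. For survey data the same role is played by the Horvitz--Thompson empirical process, in which each sampled unit is weighted by the inverse of its inclusion probability. One would like the Donsker classes of the classical theory to remain Donsker for this process. The existing results fall into three groups.
\begin{enumerate}
\item Arbitrary Donsker classes have been treated for designs with a built-in exchangeability or independence. These are stratified sampling without replacement \cite{BW07,SW13,Sae19}, by way of \cite{PW93}, and Poisson sampling \cite{Pas19a}.
\item Other designs have been treated for special classes. Rejective sampling is studied under entropy conditions in \cite{BCC17,Pas19b}. Distribution functions are studied in \cite{BLR17}, under conditions on correlations up to order four.
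\item Han and Wellner \cite{HW21} stated a Donsker theorem for all Donsker classes and all designs whose inclusion probabilities are bounded away from zero, assuming only finite-dimensional convergence and a rate for the sum of the weights. Popov \cite{Pop26} has shown that this statement is false when the weights depend on the study variable through the auxiliary variables. He restores it under the further hypothesis that the weights are conditionally sub-Gaussian.
\end{enumerate}
The best general theorem is thus a sufficient condition, and it requires the sample to be a positive fraction of the population. Most surveys sample a very small fraction. This leaves the following problem.

\begin{question}\label{q}
Exactly which designs transmit the Donsker property to the Horvitz--Thompson empirical process?
\end{question}

Theorem \ref{thm:exact} answers Question \ref{q} with no hypothesis on the design. The process must be, approximately, the conditional expectation of a suitably reweighted i.i.d.\ empirical process of random sample size. Since this description is structural, we also prove two explicit criteria.

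The first concerns designs satisfying a condition \As{} on joint inclusion probabilities. This condition follows from the lower bound assumed in \cite{HW21,Pop26}, and it allows any sampling fraction. Under \As{}, Bernstein's inequality for one function at a time implies the Donsker theorem. It is moreover \emph{necessary} if the classes may change with the population size (Theorem \ref{thm:comp}). This is the precise form, for informative designs, of the principle proposed in \cite{HW21} that uniform limit theorems should reduce to finite-dimensional ones. The second criterion concerns weights independent of the study variable, where the argument of \cite{HW21} is valid. There we find the exact condition that replaces the lower bound on inclusion probabilities (Theorem \ref{thm:weights}). As in \cite{HW21}, finite-dimensional convergence is left as a separate matter.

Popov's proof splits the class, by the Bednorz--Lata{\l}a theorem \cite{BL14}, into a part controlled by chaining and a part controlled by absolute values. The second part is harmless for him because the weights are bounded. We use the analogous splitting for empirical processes \cite{BM22,Tal21}. Our weights can be as large as the inverse sampling fraction, and we control the second part by the theorem of Park and Pham on selector processes \cite{PP24}. The converse statements come from duality arguments in the tradition of Strassen \cite{Str65} and Maurey \cite{Mau74}. A related minimax argument for sub-Gaussian vectors appears in \cite{DGLN16}.

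Section \ref{sec:designs} sets up the framework and checks our conditions in examples. Section \ref{sec:theory} states the results, and Section \ref{sec:app} applies them to $M$-estimation. Sections \ref{sec:proofs}--\ref{sec:anc} contain the proofs.

\subsection{Notation}
The letter $L$ denotes an absolute constant that may change from line to line. A \emph{class} is a countable set of measurable functions, contained in $L_2(P)$ unless stated otherwise. We write $\|x\|_\cF=\sup_{f\in\cF}|x(f)|$, $\|f\|_2^2=Pf^2$, and
\[
\cF_\delta=\{f-g: f,g\in\cF,\ \|f-g\|_2\le\delta\}.
\]
For $Y_1,Y_2,\dots$ i.i.d.\ with law $P$ and independent random signs $\sigma_i$, put
\[
\PP_m=\frac1m\sum_{i\le m}\delta_{Y_i},\qquad \G_m=\sqrt m(\PP_m-P),\qquad \G_m^\circ=\frac1{\sqrt m}\sum_{i\le m}\sigma_i\delta_{Y_i}.
\]
By symmetrization and Jensen's inequality,
\begin{equation}\label{sym}
L^{-1}\E\|\G_m^\circ\|_\cF\le \E\|\G_m\|_\cF+\|P\|_\cF\le L\,\E\|\G^\circ_m\|_\cF .
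\end{equation}
A \emph{Donsker class} is a $P$-Donsker class with $\|P\|_\cF<\infty$. Such a class is totally bounded in $L_2(P)$, has an integrable envelope, and satisfies
\begin{equation}\label{donsker}
\lim_{\delta\downarrow0}\limsup_{m\to\infty}\E\|\G_m^\circ\|_{\cF_\delta}=0;
\end{equation}
see \cite[Lemmas 2.3.9 and 2.3.11]{vdVW96}.

\section{Sampling designs}\label{sec:designs}

\subsection{Setup}
We use the super-population framework of \cite{HW21}. The pairs $V_i=(Y_i,Z_i)$, $i\le N$, are i.i.d., and $Y_i\in\mathcal Y$ has law $P$. The design produces variables $\xi_i\in[0,1]$, usually inclusion indicators, which are conditionally independent of $Y^{(N)}=(Y_i)_{i\le N}$ given $Z^{(N)}=(Z_i)_{i\le N}$. We assume $\pi_i=\E[\xi_i\mid Z^{(N)}]>0$ and write $D_N=(Y^{(N)},Z^{(N)},\xi^{(N)})$.

Fix deterministic integers $n=n_N\le N$ with $n\to\infty$, to be thought of as sample sizes. Define
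\[
\PP_N^\pi=\frac1N\sum_{i=1}^N\frac{\xi_i}{\pi_i}\delta_{Y_i},\qquad \G_N^\pi=\sqrt n\,(\PP_N^\pi-P).
\]
The normalization of \cite{HW21,Pop26} is $n=N$. Note that $\E\,\PP_N^\pi f=Pf$.

\begin{definition}
The design \emph{preserves the Donsker property} if $\|\G_N^\pi\|_{\cF_{\delta_N}}=\oP(1)$ for every Donsker class $\cF$ and every sequence $\delta_N\to0$.
\end{definition}

For such a design $\G_N^\pi f=\OP(1)$ for every $f\in L_2(P)$, as one sees from the class $\{0\}\cup\{f/j:j\ge1\}$. Hence $\G_N^\pi$ is asymptotically tight over every Donsker class $\cF$. It therefore converges weakly in $\ell^\infty(\cF)$ as soon as it converges finite-dimensionally \cite[Theorems 1.5.4 and 1.5.7]{vdVW96}.

\begin{assumption}
We refer to the following conditions.
\begin{enumerate}
\item[(A1)] $\min_i\pi_i\ge\pi_0$ for a constant $\pi_0>0$.
\item[(A1*)] For a constant $K\ge1$, almost surely, $\min_i\pi_i\ge n/(KN)$ and
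\begin{equation}\label{spread}
\E\Big[\prod_{i\in I}\xi_i\,\Big|\,Z^{(N)}\Big]\le K^{|I|}\prod_{i\in I}\pi_i\quad\text{for all }I\subset\{1,\dots,N\}.
\end{equation}
\item[(B)] For every $\eps>0$ there are $C<\infty$ and events $A_N$, with $\PP(A_N)\ge1-\eps$ for large $N$, such that for all bounded $f$ and all $x>0$,
\begin{equation}\label{bern}
\PP\Big(A_N\cap\Big\{|\G_N^\pi f|>C\Big(\sqrt x\,\|f\|_2+\frac{x\|f\|_\infty}{\sqrt n}\Big)\Big\}\Big)\le2e^{-x}.
\end{equation}
\end{enumerate}
\end{assumption}

Condition (A1) is the one assumed in \cite{HW21,Pop26}. It implies \As{} with $n=N$ and $K=1/\pi_0$, because $\xi_i\le1$. To verify \eqref{bern} it is enough to show that
\begin{equation}\label{mgf}
\E\big[\one_{A_N}\exp(|\G_N^\pi f|/C)\big]\le2\exp(Pf^2)\qquad\text{whenever }\|f\|_\infty\le\sqrt n.
\end{equation}
Indeed, apply \eqref{mgf} to $\lambda f$ with $\lambda^{-1}=\|f\|_2/\sqrt x+\|f\|_\infty/\sqrt n$. Markov's inequality then gives \eqref{bern} with constant $2C$.

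\subsection{Examples of sampling designs}

\begin{example}[Negatively dependent designs]\label{ex:neg}
Call the design \emph{negatively dependent} if for all $I$,
\[
\E\Big[\prod_{i\in I}\xi_i\,\Big|\,Z^{(N)}\Big]\le\prod_{i\in I}\pi_i,\qquad
\E\Big[\prod_{i\in I}(1-\xi_i)\,\Big|\,Z^{(N)}\Big]\le\prod_{i\in I}(1-\pi_i).
\]
This follows from conditional negative association. It holds for Poisson sampling and for sampling without replacement within any number of strata \cite{JP83}. It also holds for rejective, Sampford and Pareto sampling \cite{BJ12}, and for pivotal sampling \cite{Sri01}. If $\min_i\pi_i\ge n/(KN)$, then \As{} holds, and Lemma \ref{lem:design} gives \eqref{mgf} with $C=2K$ and no exceptional event.
\end{example}

\begin{example}[Sub-Gaussian designs]\label{ex:subg}
Let $n=N$. The hypothesis of \cite{Pop26} is (A1) together with
\[
\E\Big[\exp\Big(\sum_i c_i(\xi_i/\pi_i-1)\Big)\,\Big|\,Z^{(N)}\Big]\le\exp\Big(\frac{b^2}2\sum_ic_i^2\Big),\qquad c\in\R^N.
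\]
Let $C=4(1+b)$, $|g|\le1/C$ and $U=g-Pg+b^2g^2/2$. Then $|U|\le1$, and conditioning on $(Y^{(N)},Z^{(N)})$ gives
\[
\E e^{N(\PP_N^\pi-P)g}\le(Pe^U)^N\le(1+PU+PU^2)^N\le e^{(2+b^2)NPg^2}.
\]
Taking $g=\pm f/(C\sqrt N)$ yields \eqref{mgf}. So \As{} and (B) hold.
\end{example}

\begin{example}[Non-informative designs]
Call the design \emph{non-informative} if $(\xi_i/\pi_i)_{i\le N}$ is independent of $Y^{(N)}$. For any design, with $a_i=\sqrt n\,\xi_i/(N\pi_i)$,
\begin{equation}\label{split}
\G_N^\pi f=\sum_ia_i\big(f(Y_i)-Pf\big)+Pf\cdot\G_N^\pi1,\qquad \G_N^\pi1=\sum_ia_i-\sqrt n .
\end{equation}
Suppose that the design is non-informative, \As{} holds, and $\G_N^\pi1=\OP(1)$. For $n=N$ the last condition is (A2-CLT) of \cite{HW21}. On $A_N=\{|\G_N^\pi1|\le t\}$ we have $\max_ia_i\le K/\sqrt n$ and $\sum_ia_i^2\le K(1+t)$. Bernstein's inequality, applied conditionally on the weights, gives (B). One such design selects either the first or the second half of the labels by a coin toss. It is not covered by Example \ref{ex:subg}.
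\end{example}

\section{Theory}\label{sec:theory}

\subsection{Global limit theorems}
For the law of large numbers, \As{} is all that is needed to pass from single functions to classes.

\begin{theorem}[Glivenko--Cantelli theorem]\label{thm:gc}
Suppose that \As{} holds. Let $\cF\subset L_1(P)$ be $P$-Glivenko--Cantelli with an integrable envelope. Then $\|\PP_N^\pi-P\|_\cF=\oP(1)$ if and only if $(\PP_N^\pi-P)f=\oP(1)$ for each $f\in\cF$.
\end{theorem}

Condition (B) gives the pointwise law for bounded $f$. The law extends to integrable $f$ because $\E\,\PP_N^\pi|f|=P|f|$. For the central limit theorem, pointwise convergence does not suffice \cite[Appendix B]{Pop26}. The next result says what does.

\begin{theorem}[Comparison theorem]\label{thm:comp}
Consider the following statements.
\begin{enumerate}[\upshape(a)]
\item Condition \textup{(B)} holds.
\item For every $\eps>0$ there are $C<\infty$ and events $A_N$, with $\PP(A_N)\ge1-\eps$ for large $N$, such that
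\[
\E\big[\one_{A_N}\Phi(\|\G_N^\pi\|_\cF/C)\big]\le\E\,\Phi(\|\G_n^\circ\|_\cF)
\]
for every class $\cF$ and every convex $\Phi:[0,\infty)\to[0,\infty)$ with $\Phi(0)=0$.
\item $\|\G_N^\pi\|_{\cF_N}=\oP(1)$ for every sequence of classes with $\E\|\G_n^\circ\|_{\cF_N}\to0$.
\end{enumerate}
For any design, \textup{(b)} and \textup{(c)} are equivalent and imply \textup{(a)}. Under \As{}, all three are equivalent. Moreover, \As{} and \eqref{bern} imply that for every class $\cF$,
\begin{equation}\label{first}
\E\big[\one_{A_N}\|\G_N^\pi\|_\cF\big]\le L(C+K)\,\E\|\G_n^\circ\|_\cF .
\end{equation}
\end{theorem}

In Examples \ref{ex:neg} and \ref{ex:subg}, inequality \eqref{first} holds with no exceptional event. Applying (c) to $\cF_{\delta_N}$ and using \eqref{donsker} gives the following.

\begin{theorem}[Donsker theorem]\label{thm:donsker}
Suppose that \As{} and \textup{(B)} hold. Then the design preserves the Donsker property. In particular, over any Donsker class $\cF$, the process $\G_N^\pi$ converges weakly in $\ell^\infty(\cF)$ if and only if it converges finite-dimensionally.
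\end{theorem}

By Example \ref{ex:subg}, this contains the Donsker theorem of \cite{Pop26}. By Example \ref{ex:neg}, it also covers the standard negatively dependent designs when $n/N\to0$, with no entropy condition. Statement (c) is stable under contiguity. So (a)--(c) and the conclusion of Theorem \ref{thm:donsker} pass to any design with the same $\pi_i$ whose expected Kullback--Leibler divergence from one of these designs stays bounded. This includes the high entropy designs considered in \cite{HW21}.

\begin{remark}
The proof uses \As{} only through the bound
\begin{equation}\label{pos}
\E\big[\one_{A_N}\|\PP_N^\pi\|_\cG\big]\le C\,\E\|\PP_n\|_\cG\quad\text{for all classes $\cG$ of nonnegative functions.}
\end{equation}
Conversely, (b) implies \eqref{pos} with a larger $C$, since $\|P\|_\cG$ and $n^{-1/2}\E\|\G_n^\circ\|_\cG$ are both at most $\E\|\PP_n\|_\cG$. Thus for an arbitrary design, (b) and (c) are equivalent to (B) with \eqref{pos} added to \eqref{bern}.
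\end{remark}

\begin{remark}
Condition \eqref{spread} cannot simply be deleted. Let $Y=Z$ be uniform on $[0,1]$, $n=\lfloor N^{1/4}\rfloor$ and $k=\lfloor\frac12\log n\rfloor$. Let $s_1$ be a simple random sample of size $n$. Let $s_2$ consist of $k$ units with cyclically consecutive ranks and a uniform starting point. Put $\xi_i=(\one_{i\in s_1}+\one_{i\in s_2})/2$, so that $\pi_i=(n+k)/(2N)$.

The contribution of $s_2$ to $\G_N^\pi f$ is $\frac{\sqrt n}{n+k}\sum_{i\in s_2}(f(Y_i)-Pf)$. It is bounded by $2k\|f\|_\infty/\sqrt n$, and its second moment is at most $k^2Pf^2/n$. The first bound for $x\ge k$ and Chebyshev's inequality for $x<k$ show that it satisfies \eqref{bern}. So does the contribution of $s_1$, and hence (B) holds.

Now let $\cF_N$ consist of the functions $k^{-1}\sqrt n\,\one_I$, where $I$ is a rational interval of length at most $n^{-3}$. Two of $n$ independent points share such an interval with probability at most $1/n$, so $\E\|\G_n^\circ\|_{\cF_N}\le2/k\to0$. But one such interval contains all of $s_2$ with probability tending to one. Hence $\|\G_N^\pi\|_{\cF_N}\ge1-\oP(1)$, and (c) fails.
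\end{remark}

\subsection{Arbitrary designs}
The necessity of (B) in Theorem \ref{thm:comp} refers to classes that change with $N$. We now give the exact condition for fixed classes, without \As{}.

Let $\Gamma$ be the disjoint union of the spaces $(\{-1,1\}\times\mathcal Y)^m$, $m\ge1$. For $\gamma=(\sigma_i,y_i)_{i\le m}\in\Gamma$ put $\G_\gamma f=m^{-1/2}\sum_{i\le m}\sigma_if(y_i)$. Let $\Lambda_m$ be the law of $(\sigma_i,Y_i)_{i\le m}$, so that $\G_\gamma$ has the law of $\G_m^\circ$ under $\Lambda_m$.

A \emph{sample of random size} is a random element of $\Gamma$ whose law is a mixture of the $\Lambda_m$. A measurable function $u:\Gamma\to[0,\infty)$ is \emph{null} if the integrals $\Lambda_mu$ are finite and tend to zero. Consider the following condition.

\begin{enumerate}
\item[(R)] For every $\eps>0$ and every null $u$ there are $C<\infty$ and $N_0$ with this property. For each $N\ge N_0$ and each finite $\cF\subset L_2(P)$, one can couple $D_N$ with a sample $\gamma$ of random size and a random variable $\rho\in[0,C]$ so that $\E[\rho\,u(\gamma)]\le\eps$ and
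\[
\PP\big(\|\G_N^\pi-\E[\rho\,\G_\gamma\mid D_N]\|_\cF>\eps\big)\le\eps .
\]
\end{enumerate}

No complexity condition on $\cF$ enters (R). The clause involving $u$ prevents the reweighting from concentrating on configurations that are negligible for large i.i.d.\ samples. It is automatic when the size of $\gamma$ tends to infinity in probability, uniformly in $\cF$.

\begin{theorem}[Characterization]\label{thm:exact}
A design preserves the Donsker property if and only if \textup{(R)} holds. Consequently, $\G_N^\pi$ converges weakly to a tight Gaussian process over every Donsker class if and only if \textup{(R)} holds and its finite-dimensional distributions have Gaussian limits.
\end{theorem}

For non-informative designs the answer can be read off the weights. Let $a_{(1)}\ge\dots\ge a_{(N)}$ be the ordered values of $a_i=\sqrt n\,\xi_i/(N\pi_i)$.

\begin{theorem}\label{thm:weights}
Let $P$ be nonatomic. Every design that preserves the Donsker property satisfies
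\begin{equation}\label{lorentz}
a_{(1)}=\oP(1),\qquad\sum_{k=1}^N\frac{a_{(k)}}{\sqrt k}=\OP(1),\qquad\G_N^\pi1=\OP(1).
\end{equation}
Conversely, for any $P$, a non-informative design satisfying \eqref{lorentz} preserves the Donsker property.
\end{theorem}

Under (A1) with $n=N$, the first two conditions in \eqref{lorentz} are automatic and the third is (A2-CLT). The middle condition is an empirical version of the $L_{2,1}$ condition, whose necessity for i.i.d.\ multipliers is due to Ledoux and Talagrand \cite{LT86}. The sufficiency proof is the usual summation by parts, as in \cite{PW93,HW19}.

\subsection{Other variants}
In sampling proportional to size, some $\pi_i$ may be much smaller than $n/N$. Let $h>0$ be a size function with $\E h(Z_1)=1$. Let $\mu$ be the probability measure with density $h(z)$ with respect to the law of $V_1$. Write $\cF/h=\{f(y)/h(z):f\in\cF\}$, and let $\G^\circ_{n,\mu}$ be the symmetrized empirical process of $n$ independent draws from $\mu$.

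\begin{theorem}\label{thm:pps}
Suppose that the design is negatively dependent and that $\pi_i\ge nh(Z_i)/(KN)$ for all $i$, where $K\ge1$. If $\cF/h\subset L_2(\mu)$, then
\[
\E\|\G_N^\pi\|_\cF\le LK\,\E\|\G^\circ_{n,\mu}\|_{\cF/h}.
\]
If $\cF/h$ is a Donsker class for $\mu$, then $\G_N^\pi$ converges weakly in $\ell^\infty(\cF)$ if and only if it converges finite-dimensionally.
\end{theorem}

The condition on $\cF/h$ is the one needed for $n$ independent size-biased draws. For bounded $h$, the usual choice $\pi_i=nh(Z_i)/\sum_jh(Z_j)$ meets the lower bound with $K=\max(2,\sup h)$ outside an event of vanishing probability. On that event the design may be replaced by a census without affecting weak limits.

\section{Applications}\label{sec:app}

The event $A_N$ in \eqref{first} does not depend on the class, so peeling arguments carry over from the i.i.d.\ theory. We illustrate this with the weighted $M$-estimation problem of \cite{HW21}. Let $f_0$ minimize $Pf$ over $\cF$. Put $\mathcal E(f)=P(f-f_0)$ and $\cF(\delta)=\{f-f_0:f\in\cF,\ \mathcal E(f)\le\delta^2\}$.

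\begin{theorem}\label{thm:M}
Suppose that \As{} and \textup{(B)} hold. Suppose that $\E\|\G_n^\circ\|_{\cF(\delta)}\le\phi_N(\delta)$ for $\delta\ge\delta_N>0$, where $\delta^{-\alpha}\phi_N(\delta)$ is nonincreasing for a fixed $\alpha<2$ and $\phi_N(\delta_N)\le\sqrt n\,\delta_N^2$. If $\hat f\in\cF$ satisfies $\PP_N^\pi\hat f\le\PP_N^\pi f_0$, then $\mathcal E(\hat f)=\OP(\delta_N^2)$.
\end{theorem}

This is the usual rate for $n$ independent observations, whatever the size of the population.

\section{Proofs for Section \ref{sec:theory}}\label{sec:proofs}

The inequalities used here are proved in Section \ref{sec:anc}.

\begin{proof}[Proof of Theorem \ref{thm:gc}]
Only sufficiency needs proof. Let $\cG=\{|f-g|:f,g\in\cF\}$. The envelope is integrable, so $\E\|\PP_n-P\|_\cF\to0$. By symmetrization and contraction, $\E\|\PP_n-P\|_\cG\to0$.

Fix $\delta>0$. Some realization of some $\PP_m$ satisfies $\|\PP_m-P\|_\cG<\delta$ and integrates the envelope. Since $\cF$ is totally bounded in $L_1(\PP_m)$, it contains a finite $2\delta$-net $\cF'$ for $L_1(P)$. With $\cG'=\{g\in\cG:Pg\le2\delta\}$,
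\[
\|\PP_N^\pi-P\|_\cF\le\|\PP_N^\pi-P\|_{\cF'}+\|\PP_N^\pi\|_{\cG'}+2\delta .
\]
The first term is $\oP(1)$. Lemma \ref{lem:design}(1) with $h\equiv1$ gives $\E\|\PP_N^\pi\|_{\cG'}\le LK(2\delta+o(1))$. Let $\delta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:comp}]
Under \As{}, Lemma \ref{lem:design}(1) with $h\equiv1$ gives \eqref{pos} with constant $LK$. Proposition \ref{prop:max} then gives \eqref{first}. By Markov's inequality, (a) implies (c) under \As{}. For any design, (b) with $\Phi(x)=x$ implies (c).

\emph{(b) implies (a).} If $\|f\|_\infty\le\sqrt n$, then $\E\cosh(\G_n^\circ f)=(P\cosh(f/\sqrt n))^n\le e^{Pf^2}$. Apply (b) with $\cF=\{f\}$ and $\Phi=\cosh-1$. Since $e^{|x|}\le2\cosh x$, we obtain \eqref{mgf}.

\emph{(c) implies (b).} Fix $\eps>0$. There is $C_0$ such that, for all large $N$ and all classes $\cF$,
\begin{equation}\label{unif}
\E\|\G_n^\circ\|_\cF\le2\quad\Longrightarrow\quad\PP(\|\G_N^\pi\|_\cF>C_0)\le\eps/2 .
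\end{equation}
Otherwise there are $N_k\uparrow\infty$ and classes violating \eqref{unif} with $C_0=k$. Dividing the $k$th class by $k$ contradicts (c).

Fix such an $N$. Consider functionals $\varphi(x)=\varphi_0(x(f_1),\dots,x(f_d))$, where $d\ge1$, $f_j\in L_2(P)$, and $\varphi_0$ is even, convex and Lipschitz with $\varphi_0(0)=0$. Let $\mathcal C$ be the convex set of those $\varphi$ with $\E\varphi(\G_n^\circ)\le1$.

For $\varphi\in\mathcal C$, the gauge $p$ of $\{\varphi_0\le1\}$ is a seminorm, and $p\le1+\varphi_0$ by convexity. A countable dense subset of the polar body gives a class $\cF\subset\operatorname{span}(f_j)$ with $p(x(f_1),\dots,x(f_d))=\|x\|_\cF$ for all linear $x$. Thus $\E\|\G_n^\circ\|_\cF\le2$, and \eqref{unif} gives
\begin{equation}\label{one}
\PP\big(\varphi(\G_N^\pi/C_0)\le1\big)\ge1-\eps/2 .
\end{equation}

Let $\mathcal W$ be the set of functions $\zeta$ of $D_N$ with $0\le\zeta\le1$ and $\E\zeta\ge1-\eps/2$. It is convex and weak* compact in $L_\infty$. The map $(\zeta,\varphi)\mapsto\E[\zeta\varphi(\G_N^\pi/C_0)]$ is affine in each variable. It is weak* continuous in $\zeta$, because $\varphi(\G_N^\pi/C_0)$ is integrable. By \eqref{one}, its minimum over $\zeta$ is at most $1$ for each $\varphi$. The minimax theorem \cite{Fan53} gives a single $\zeta\in\mathcal W$ for which it is at most $1$ for all $\varphi\in\mathcal C$.

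Put $A_N=\{\zeta\ge1/2\}$, so that $\PP(A_N)\ge1-\eps$. Since $\varphi(x/2)\le\varphi(x)/2$, we have $\E[\one_{A_N}\varphi(\G_N^\pi/(2C_0))]\le1$ for all $\varphi\in\mathcal C$. Replacing $\varphi$ by its multiples proves (b), with $C=2C_0$, for finite $\cF$ and Lipschitz $\Phi$. Monotone convergence gives the general case.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exact}]
\emph{Sufficiency.} Let $\cF$ be a Donsker class. Put $u(\gamma)=\lim_{\delta\downarrow0}\|\G_\gamma\|_{\cF_\delta}$, redefined as $0$ on the negligible set where it is infinite. The envelope is integrable and \eqref{donsker} holds, so $u$ is null. Moreover,
\[
\omega(\delta):=\sup_m\Lambda_m\big(\|\G_\gamma\|_{\cF_\delta}-u\big)\to0\qquad(\delta\downarrow0).
\]
This follows from \eqref{donsker} for large $m$, and from dominated convergence for the finitely many others.

Given $\eta\in(0,1)$, apply (R) with this $u$ and $\eps=\eta^2$. Choose $\delta$ with $C\omega(\delta)\le\eta^2$. For finite $\cF'\subset\cF_\delta$ and $N\ge N_0$, the corresponding coupling satisfies
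\[
\E\big\|\E[\rho\,\G_\gamma\mid D_N]\big\|_{\cF'}\le\E[\rho\,u(\gamma)]+C\omega(\delta)\le2\eta^2 .
\]
Hence $\PP(\|\G_N^\pi\|_{\cF'}>2\eta)\le3\eta$. Let $\cF'$ increase to $\cF_\delta$.

\emph{Necessity.} Suppose that (R) fails for some $\eps\in(0,1)$ and some null $u$. Fix $C$. For arbitrarily large $N$ there are then $f_1,\dots,f_d\in L_2(P)$ for which no coupling as in (R) exists. Put $X=(\G_N^\pi f_j)_{j\le d}$ and $H(\gamma)=(\G_\gamma f_j)_{j\le d}$, and give $\R^d$ the maximum norm $|\cdot|$. We shall construct a finite class on which $\G_N^\pi$ is large while $\G_\gamma$ is small.

\emph{Step 1: separation.} Let $\mathcal K$ be the set of vectors $\E[\rho H(\gamma)\mid D_N]$, over all couplings with $0\le\rho\le C/2$ and $\E[\rho\,u(\gamma)]\le\eps/2$. Let $\mathcal H$ be the set of vectors $\zeta X$, where $\zeta$ is a function of $D_N$ with $0\le\zeta\le1$ and $\E\zeta\ge1-\eps/4$. Both sets are convex, the first because couplings can be mixed. Both are bounded in $L_1$, since $\sup_m\Lambda_m|H|<\infty$.

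Their distance in $L_1$ is at least $\eps^2/4$. Indeed, suppose that $\E|\zeta X-\E[\rho H\mid D_N]|\le\eps^2/4$. The event $A=\{\zeta\ge1/2\}$ has probability at least $1-\eps/2$. By Markov's inequality, the weight $\rho\one_A/\zeta$ then meets all the requirements of (R), which is impossible.

The Hahn--Banach theorem gives a bounded $\R^d$-valued function $T$ of $D_N$ that separates the two sets strictly. As they are bounded in $L_1$, we may assume that $T$ takes finitely many values $t$, with probabilities $p_t>0$. As $0\in\mathcal K$, we may scale $T$ so that
\begin{equation}\label{sep}
\sup_{X'\in\mathcal K}\E\langle T,X'\rangle<1<\inf_{X'\in\mathcal H}\E\langle T,X'\rangle .
\end{equation}
Testing the right side with $\zeta=\one\{\langle T,X\rangle\le1\}$ shows that
\begin{equation}\label{large}
\PP(\langle T,X\rangle>1)>\eps/4 .
\end{equation}

\emph{Step 2: multipliers.} Let $\mathcal N$ be the convex set of families $(\nu_t)$ of measures on $\Gamma$ such that $\sum_t\nu_t\le(C/2)\Lambda$ for some mixture $\Lambda$ of the $\Lambda_m$. Suppose that $(\nu_t)\in\mathcal N$ satisfies
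\begin{equation}\label{constr}
\nu_t(\Gamma)\le Cp_t/2\ \text{ for all }t,\qquad\sum_t\int u\,d\nu_t\le\eps/2 .
\end{equation}
The measure $(2/C)\sum_t\operatorname{Law}(D_N\mid T=t)\otimes\nu_t$ has marginals dominated by $\operatorname{Law}(D_N)$ and $\Lambda$. Complete it to a coupling by adding the normalized product of the two remainders. Set $\rho=C/2$ on the original part and $\rho=0$ on the added part. This produces an element of $\mathcal K$, so \eqref{sep} gives $\sum_t\int\langle t,H\rangle\,d\nu_t<1$.

The finitely many constraints \eqref{constr} hold strictly at the zero family. By Lagrange duality \cite[\S8.3]{Lue69}, there are $b_t\ge0$ and $\lambda\ge0$ such that, for all $(\nu_t)\in\mathcal N$,
\[
\sum_t\int\big(\langle t,H\rangle-b_t-\lambda u\big)\,d\nu_t+\frac C2\,\E b_T+\frac{\lambda\eps}2\le1 .
\]
Put $v=\max_t(\langle t,H\rangle-b_t-\lambda u)_+$. Take for $\nu_t$ the restriction of $(C/2)\Lambda_m$ to the set where $v>0$ and $t$ is the first maximizer. We obtain
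\[
\sup_m\Lambda_mv\le2/C,\qquad\E b_T\le2/C,\qquad\lambda\le2/\eps .
\]

\emph{Step 3: the class.} Let $\cF^C=\{\sum_jt_jf_j:b_t\le16/(\eps C)\}$. Markov's inequality gives $\PP(b_T>16/(\eps C))\le\eps/8$. Together with \eqref{large}, this yields
\begin{equation}\label{bad}
\PP(\|\G_N^\pi\|_{\cF^C}>1)\ge\eps/8 .
\end{equation}
Let $\bar\gamma$ be $\gamma$ with all signs reversed. By the definition of $v$,
\[
\|\G_\gamma\|_{\cF^C}\le\frac2\eps\big(u(\gamma)+u(\bar\gamma)\big)+\Big(v(\gamma)+v(\bar\gamma)+\frac{16}{\eps C}\Big).
\]
The first term is a null function that does not depend on $C$. The second has $\Lambda_m$-integral at most $20/(\eps C)$ for every $m$.

Carry out this construction for $C=2^k$, with $N=N_k\uparrow\infty$. By Lemma \ref{lem:glue}, the union $\cF$ of $\{0\}$ and the classes $\cF^{2^k}$ is Donsker, and $\cF^{2^k}\subset\cF_{\delta_k}$ for some $\delta_k\to0$. By \eqref{bad}, the design does not preserve the Donsker property.

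\emph{The last assertion.} It remains to show that weak convergence to a tight Gaussian process over every Donsker class implies preservation. Let $\tau(f)^2$ be the second moment of the limit law of $\G_N^\pi f$. Then $\tau(f)\le C\|f\|_2$ for some $C$. Otherwise there are $f_k$ with $\|f_k\|_2\le2^{-k}$ and $\tau(f_k)\ge k$. By Lemma \ref{lem:glue} they form a Donsker class, on which the Gaussian limit cannot be bounded. Finally, convergence to a tight Gaussian process implies asymptotic equicontinuity for the semimetric $\tau(f-g)$ \cite[Example 1.5.10]{vdVW96}, and hence for $\|f-g\|_2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:weights}]
\emph{Sufficiency.} Let $\cF$ be Donsker, and use \eqref{split}. The second term there is at most $\delta|\G_N^\pi1|$ on $\cF_\delta$. Given the weights, the first term has the law of $\sum_k(a_{(k)}-a_{(k+1)})\sqrt k\,\G_k$, where $a_{(N+1)}=0$. Since $\sqrt k-\sqrt{k-1}\le1/\sqrt k$, the conditional expectation of its norm over $\cF_\delta$ is, for any $m$, at most
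\[
a_{(1)}\sqrt m\max_{k\le m}\E\|\G_k\|_{\cF_\delta}+\sup_{k>m}\E\|\G_k\|_{\cF_\delta}\sum_k\frac{a_{(k)}}{\sqrt k}.
\]
By \eqref{sym} and \eqref{donsker}, the supremum is arbitrarily small for large $m$ and small $\delta$. For fixed $m$ the first summand is $\oP(1)$. This proves preservation.

\emph{Necessity.} We noted in Section \ref{sec:designs} that $\G_N^\pi1=\OP(1)$. Take nested partitions of $\mathcal Y$ into $M=2,4,8,\dots$ cells of equal probability. Any two cells are nested or disjoint. So the indicators of all cells, together with $0$, form a VC class $\cF$, which is Donsker. Arbitrarily small cells containing the unit of largest weight show that $\|\G_N^\pi\|_{\cF_\delta}\ge a_{(1)}$ for every $\delta>0$. Hence $a_{(1)}=\oP(1)$.

Fix $N$ and $M\ge N$. Let $\cG_M$ consist of the functions $\sum_{k\le N}k^{-1/2}\one_{B_k}$, where $B_1,\dots,B_N$ are distinct cells of the $M$-cell partition. With probability at least $1-N^2/M$, the points $Y_1,\dots,Y_N$ lie in distinct cells, and then
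\begin{equation}\label{low}
\|\G_N^\pi\|_{\cG_M}\ge\sum_ka_{(k)}/\sqrt k-2N/M .
\end{equation}
We claim that $\sup_m\E\|\G_m^\circ\|_{\cG_M}\le3$ when $M$ is large. The norm is always at most $\sqrt m$, and it is at most $2$ if the $m$ points lie in distinct cells. So for $m\le M^{2/5}$ its expectation is at most $2+m^{5/2}/M\le3$. For $m>M^{2/5}$, fourth moments give
\[
\E\|\G_m^\circ\|_{\cG_M}\le2\sqrt N\Big(\sum_B\E(\G_m^\circ\one_B)^4\Big)^{1/4}\le2\sqrt N\Big(\frac1m+\frac3M\Big)^{1/4},
\]
where the sum is over cells. This is at most $3$ for large $M$, which proves the claim.

Suppose that the middle condition in \eqref{lorentz} fails. Then there are $\eps>0$ and $N_j\uparrow\infty$ along which the sum exceeds $2^{j+1}$ with probability at least $\eps$. Apply Lemma \ref{lem:glue}, with $u=0$, to the classes $2^{-j}\cG_{M_j}$ with $M_j$ large. By \eqref{low}, the resulting Donsker class contradicts preservation.
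\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pps}]
With $Q_N$ as in Lemma \ref{lem:design}, we have $\G_N^\pi f=\sqrt n(Q_N-\mu)(f/h)$. That lemma, together with the passage from \eqref{mgf} to \eqref{bern}, verifies the hypotheses of Proposition \ref{prop:max} with constants $LK$ and no exceptional event. This proves the inequality. Combined with \eqref{donsker} for $\mu$, it gives asymptotic tightness.
\end{proof}

\section{Proofs for Section \ref{sec:app}}

\begin{proof}[Proof of Theorem \ref{thm:M}]
Fix $\eps>0$ and take $A_N$ from (B). If $4^{j-1}\delta_N^2<\mathcal E(\hat f)\le4^j\delta_N^2$, then $\|\G_N^\pi\|_{\cF(2^j\delta_N)}\ge\sqrt n\,4^{j-1}\delta_N^2$. By \eqref{first}, the intersection of this event with $A_N$ has probability at most $L(C+K)2^{(\alpha-2)j}$. Sum over $j\ge J$ and let $J\to\infty$.
\end{proof}

\section{Ancillary results}\label{sec:anc}

For a metric space $(T,d)$, Talagrand's functional is
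\[
\gamma_\alpha(T,d)=\inf\sup_{t\in T}\sum_{j\ge0}2^{j/\alpha}\operatorname{diam}A_j(t).
\]
The infimum runs over increasing sequences of partitions whose $j$th member has at most $2^{2^j}$ cells, and one cell for $j=0$. Here $A_j(t)$ is the cell containing $t$. For a probability measure $\mu$, let $\mu_n$ be the empirical measure of $n$ independent draws, and let $d_2,d_\infty$ be the distances of $L_2(\mu)$ and $L_\infty(\mu)$. We quote three results.

\begin{lemma}[{\cite[Theorem 2.2.23]{Tal14}}]\label{lem:chain}
Suppose that a centered process satisfies
\[
\PP(|X_s-X_t|\ge x)\le2\exp\big(-\min(x^2/d(s,t)^2,\,x/d'(s,t))\big)
\]
for two distances $d,d'$ and all $x>0$. Then $\E\sup_{s,t}|X_s-X_t|\le L(\gamma_2(T,d)+\gamma_1(T,d'))$.
\end{lemma}

\begin{lemma}[{\cite[Theorem 6.8.3]{Tal21}, after \cite{BM22}}]\label{lem:decomp}
Let $\cF\subset L_2(\mu)$ be a finite class of centered functions, and let $S=n\,\E\|\mu_n\|_\cF$. Then $\cF\subset\cF^1+\cF^2$, where $0\in\cF^1$ and
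\[
\gamma_2(\cF^1,d_2)\le LS/\sqrt n,\qquad\gamma_1(\cF^1,d_\infty)\le LS,\qquad n\,\E\sup_{f\in\cF^2}\mu_n|f|\le LS .
\]
\end{lemma}

For a finite set $U$ and a finite family $\mathcal T\subset[0,\infty)^U$, write $W(S)=\max_{t\in\mathcal T}\sum_{i\in S}t_i$ for $S\subset U$. Let $U_q$ be the random set containing each $i$ independently with probability $q_i\wedge1$.

\begin{lemma}[{\cite[Theorem 1.2]{PP24}}]\label{lem:pp}
There is an absolute constant $L_0$ with the following property. Suppose that all $q_i$ equal $q\in(0,1)$ and that $\E W(U_q)>0$. Then there is a family $\mathcal I$ of subsets of $U$ with $\sum_{I\in\mathcal I}q^{|I|}\le1/2$, such that every $S$ with $W(S)\ge L_0\E W(U_q)$ contains a member of $\mathcal I$.
\end{lemma}

We need a consequence in expectation, for unequal probabilities.

\begin{lemma}\label{lem:sel}
Let $q_i>0$. Let $R\subset U$ be a random set with $\PP(I\subset R)\le\prod_{i\in I}q_i$ for all $I$. Then $\E W(R)\le L\,\E W(U_q)$.
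\end{lemma}

\begin{proof}
First let all $q_i$ equal $q<1$. We may assume that $w=\E W(U_q)>0$. Put $J=\{i:W(\{i\})>2w\}$. By Markov's inequality, $U_q$ misses $J$ with probability at least $1/2$. Hence $\PP(U_q\cap J=\{i\})\ge q/2$ for $i\in J$, and
\[
\E W(R\cap J)\le q\sum_{i\in J}W(\{i\})\le2w .
\]
Suppose that $W(R\setminus J)\ge k(L_0+2)w$, and take a maximizing $t\in\mathcal T$. Its coordinates outside $J$ are at most $2w$. So we can greedily form $k$ disjoint subsets of $R$, each of $t$-weight at least $L_0w$. By Lemma \ref{lem:pp}, $R$ then contains $k$ disjoint members of $\mathcal I$. This has probability at most $(\sum_{I\in\mathcal I}q^{|I|})^k\le2^{-k}$. Therefore $\E W(R\setminus J)\le2(L_0+2)w$.

In general we may replace $q_i$ by $q_i\wedge1$. Put $q'=\min_iq_i/2$, and replace each $i$ by $k_i=\lceil q_i/q'\rceil$ copies, forming a set $U'$. Lift $R$ to $R'\subset U'$ by choosing independently a uniform copy of each element. Then $\PP(I\subset R')\le(q')^{|I|}$. Lift each $t\in\mathcal T$ in all possible ways by placing each $t_i$ on one copy of $i$. The resulting functional on subsets of $U'$ is $W$ composed with the projection to $U$.

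The projection of $U'_{q'}$ contains each $i$ independently with probability at most $k_iq'\le2q_i$. The first case therefore gives $\E W(R)\le L\,\E W(U_{2q})$. Thinning $U_{2q}$ with probability $1/2$ and applying Jensen's inequality gives $\E W(U_{2q})\le2\E W(U_q)$.
\end{proof}

\begin{lemma}\label{lem:design}
Let $h$ and $\mu$ be as in Theorem \ref{thm:pps}, and suppose that $\pi_i\ge nh(Z_i)/(KN)$ for all $i$, where $K\ge1$. Put $Q_N=N^{-1}\sum_i(\xi_i/\pi_i)h(Z_i)\delta_{V_i}$.
\begin{enumerate}[\upshape(1)]
\item If \eqref{spread} holds, then $\E\|Q_N\|_\cG\le LK\,\E\|\mu_n\|_\cG$ for every countable class $\cG$ of nonnegative functions.
\item If the design is negatively dependent and $\|f\|_\infty\le\sqrt n$, then
\[
\E\exp\big(\sqrt n\,|Q_Nf-\mu f|/(2K)\big)\le2\exp(\mu f^2).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Put $q_i=nh(Z_i)/N$ and $V^{(N)}=(V_i)_{i\le N}$.

(1) We may assume that $\cG$ is finite. Let $U=\{1,\dots,N\}$ and $W(S)=\max_{g\in\cG}\sum_{i\in S}g(V_i)$. Given $D_N$, let $R$ contain each $i$ independently with probability $\xi_iq_i/(K\pi_i)\le1$. Then
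\[
nQ_Ng=K\,\E\Big[\sum_{i\in R}g(V_i)\,\Big|\,D_N\Big],\qquad\PP(I\subset R\mid V^{(N)})\le\prod_{i\in I}q_i .
\]
The second relation uses \eqref{spread} and the conditional independence of $\xi^{(N)}$ and $Y^{(N)}$. Jensen's inequality and Lemma \ref{lem:sel}, applied given $V^{(N)}$, yield
\[
n\,\E\|Q_N\|_\cG\le K\,\E W(R)\le LK\,\E W(U_q).
\]
The pairs $(\one_{i\in U_q},V_i)$ are i.i.d., and $\PP(i\in U_q,\,V_i\in\cdot\,)\le(n/N)\mu$. So the selected points can be embedded in an i.i.d.\ sample from $\mu$ whose size $M$ is binomial with parameters $N$ and $n/N$. Splitting that sample into blocks of size $n$ gives
\[
\E W(U_q)\le\E\lceil M/n\rceil\cdot n\,\E\|\mu_n\|_\cG\le2n\,\E\|\mu_n\|_\cG .
\]

(2) We begin with the product expansion of \cite{PS97}. Let $g$ have constant sign, with $|g|\le1/K$. Put $t_i=q_ig(V_i)/\pi_i$, so that $|t_i|\le K|g(V_i)|\le1$. By convexity,
\[
e^{t\xi}\le1+(e^t-1)\xi=e^t\big(1+(e^{-t}-1)(1-\xi)\big)\qquad(0\le\xi\le1).
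\]
Multiply over $i$ and expand, using the first form if $g\ge0$ and the second if $g\le0$. All coefficients are nonnegative, so negative dependence gives
\[
\E\big[e^{nQ_Ng}\mid V^{(N)}\big]\le\prod_i\big(1+\pi_i(e^{t_i}-1)\big)\le\prod_i\big(1+q_i(g+Kg^2)(V_i)\big).
\]
The last factors are independent, so $\E e^{n(Q_N-\mu)g}\le e^{Kn\mu g^2}$. For general $g$ with $|g|\le1/(2K)$, apply this to $2g_+$ and $-2g_-$. The Cauchy--Schwarz inequality gives $\E e^{n(Q_N-\mu)g}\le e^{2Kn\mu g^2}$. Take $g=\pm f/(2K\sqrt n)$.
\end{proof}

\begin{proposition}\label{prop:max}
Let $Q$ be a random finite measure whose mean is a probability measure $\mu$. Let $A$ be an event, and put $X=\sqrt n(Q-\mu)$. Suppose that \eqref{bern} holds for $X$ on $A$, with constant $C$ and with $\mu$ in place of $P$. Suppose also that $\E[\one_A\|Q\|_\cG]\le C'\E\|\mu_n\|_\cG$ for all finite classes $\cG\subset L_2(\mu)$ of nonnegative functions, where $C'\ge1$. Then for every class $\cF\subset L_2(\mu)$,
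\[
\E[\one_A\|X\|_\cF]\le L(C+C')\,\E\|\G^\circ_{n,\mu}\|_\cF .
\]
\end{proposition}

\begin{proof}
By monotone convergence we may take $\cF$ finite. Put $s=\E\|\G^\circ_{n,\mu}\|_\cF$, and write $Xf=X(f-\mu f)+\mu f\cdot X1$. By \eqref{bern} and \eqref{sym}, the second term contributes at most $\|\mu\|_\cF\,\E[\one_A|X1|]\le LCs$.

Apply Lemma \ref{lem:decomp} to $\{f-\mu f:f\in\cF\}$. By \eqref{sym}, $S\le L\sqrt n\,s$. We may take $\cF^1$ and $\cF^2$ finite. Changing a function on a $\mu$-null set almost surely leaves $X$ unchanged, so \eqref{bern} holds with the essential supremum.

Multiplied by an independent sign, the process $\one_AX$ satisfies the hypothesis of Lemma \ref{lem:chain} on $\cF^1$, with $d=LCd_2$ and $d'=LCd_\infty/\sqrt n$. Since $0\in\cF^1$,
\[
\E[\one_A\|X\|_{\cF^1}]\le LC\big(\gamma_2(\cF^1,d_2)+\gamma_1(\cF^1,d_\infty)/\sqrt n\big)\le LCs .
\]
For $\cG=\{|f|:f\in\cF^2\}$ we have $\|X\|_{\cF^2}\le\sqrt n(\|Q\|_\cG+\|\mu\|_\cG)$. Hence
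\[
\E[\one_A\|X\|_{\cF^2}]\le(C'+1)\sqrt n\,\E\|\mu_n\|_\cG\le LC's .
\]
Adding the three bounds completes the proof.
\end{proof}

The last lemma assembles a sequence of finite classes into one Donsker class.

\begin{lemma}\label{lem:glue}
Let $\cF^1,\cF^2,\dots$ be finite classes with $\|\G_\gamma\|_{\cF^k}\le u(\gamma)+v_k(\gamma)$. Suppose that $u$ is null, that $v_k\ge0$, and that the numbers $c_k=\sup_m\Lambda_mv_k$ are summable. Then $\cF=\{0\}\cup\bigcup_k\cF^k$ is a Donsker class, and $\max_{f\in\cF^k}\|f\|_2\to0$.
\end{lemma}

\begin{proof}
For $f\in\cF^k$, the central limit theorem gives $\sqrt{2/\pi}\,\|f\|_2=\lim_m\E|\G_m^\circ f|\le c_k$. This proves the last claim and shows that $\|P\|_\cF<\infty$. The case $m=1$ of the hypothesis gives an integrable envelope.

For $\cG_J=\bigcup_{k>J}\cF^k$ we have $\|\G_\gamma\|_{\cG_J}\le u+\sum_{k>J}v_k$. By \eqref{sym},
\[
\limsup_m\E\|\G_m\|_{\cG_J}\le L\sum_{k>J}c_k,
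\]
and the right side tends to zero as $J\to\infty$. Since $\cF\setminus\cG_J$ is finite, $\G_m$ is asymptotically tight by \cite[Theorem 1.5.6]{vdVW96}. Its marginals converge, so $\cF$ is Donsker.
\end{proof}

\end{document}
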